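\documentclass[a4paper,english,fontsize=11pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem*{ThmA}{Theorem~A}
\newtheorem*{ThmB}{Theorem~B}
\newtheorem*{ThmC}{Theorem~C}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tX}{\widetilde{X}}
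\newcommand{\tN}{\widetilde{N}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}

\title{Fields generated by character tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
The entries of the character table of a finite group $G$ generate an abelian number field $\QQ(G)$. We prove that $\QQ(G)$ agrees with the field of an alternating group after adjoining the $N$-th roots of unity, where $N$ depends only on the exponent of $\Gal(\QQ(G)|\QQ)$. Consequently, only finitely many number fields of any given degree have the form $\QQ(G)$. We also bound the conductor of $\QQ(G)$ in terms of the rank of the group of central units of the integral group ring. The case of rank zero answers a question of Bächle on cut groups.
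\end{abstract}

\section{Introduction}

For a finite group $G$ let
\[\QQ(G):=\QQ(\chi(g):\chi\in\Irr(G),\ g\in G).\]
To measure how many algebraic integers come from character values, Bächle and Sambale~\cite{BS} compared the order $\ZZ[G]$ generated by these values with the ring of integers of $\QQ(G)$. Behind their problem lies a more basic one: which fields, and hence which rings of integers, occur in the first place? A single character can generate any abelian number field, by Fein--Gordon~\cite{FG}. We show that the opposite holds for a whole character table.

The alternating groups play a special role. Put $\ell^*:=(-1)^{(\ell-1)/2}\ell$. Robinson and Thompson~\cite{RT} proved that
\begin{equation}\label{RT}
\QQ(A_n)=\QQ(\sqrt{\ell^*}:\ell\text{ an odd prime},\ \ell\le n,\ \ell\ne n-2)\qquad(n\ge25).
\end{equation}
These fields are arbitrarily large, although their Galois groups have exponent $2$. Our main theorem says that they are essentially the only large fields $\QQ(G)$ whose Galois group has small exponent. We write $\QQ_N$ for the $N$-th cyclotomic field.

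\begin{ThmA}
For every $e\ge1$ there exists $N\ge1$ with the following property. If $G$ is a finite group and the exponent of $\Gal(\QQ(G)|\QQ)$ divides $e$, then
\[\QQ_N\QQ(G)=\QQ_N\QQ(A_n)\]
for some $n\ge1$. Moreover, if a prime $p\nmid N$ ramifies in $\QQ(G)$, then $\QQ(A_m)\subseteq\QQ(G)$ for some $m\ge p-2$.
\end{ThmA}

The hypothesis holds with $e=k!$ whenever all rows, or all columns, of the character table generate fields of degree at most $k$. In particular, we obtain a finiteness theorem.

\begin{ThmB}
For every $d\ge1$, only finitely many number fields of degree $d$ have the form $\QQ(G)$ for a finite group $G$.
\end{ThmB}

For instance, all but finitely many quadratic fields are not generated by any character table.

The group $G$ is called a \emph{cut group} if the integral group ring $\ZZ G$ has only finitely many central units. Equivalently, every $\QQ(\chi)$ is $\QQ$ or imaginary quadratic. Bächle~\cite[Question~1]{Ba} asked whether $|\QQ(G):\QQ|$ is bounded on the class of all cut groups (see also \cite[Section~3]{BCJM} and \cite[Question~3]{CM}). The case $\rho=0$ of the next theorem gives a positive answer.

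\begin{ThmC}
For every $\rho\ge0$ there exists $N\ge1$ such that $\QQ(G)\subseteq\QQ_N$ whenever the group of central units of $\ZZ G$ has rank at most $\rho$.
\end{ThmC}

The closest earlier results restrict the composition factors of $G$. Tent~\cite{Tent} bounded $|\QQ(G):\QQ|$ for solvable groups whose rows or columns are at most quadratic. Moretó~\cite{Mo} extended this to non-solvable groups, and obtained for cut groups a bound that depends on the largest alternating composition factor. For recent work on quadratic fields and solvable groups see Debón--Tent~\cite{DT}.

We study the ramification of one large prime $p$ at a time. Clifford theory forces us to work with projective characters, and the induction meets two obstacles. Normal $p$-subgroups are excluded in Section~4. The starting point there is the eigenvector property used by Gow~\cite{Gow}, Farias e Soares~\cite{FeS} and Thompson~\cite{Th} (see also \cite{GLX}), but we cannot assume that the module has an almost rational Brauer character. Large alternating components are treated in Section~5. We show that they contribute either no irrationality or essentially all those in \eqref{RT}. Both parts rest on a coloring lemma from Section~3. The proofs depend on the classification of the finite simple groups, and we do not compute the constants.

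\section{Preliminaries}

We identify $\cG:=\Gal(\QQ^{\mathrm{ab}}|\QQ)$ with $\prod_\ell\ZZ_\ell^\times$. Thus $x^j$ is defined for $j\in\cG$ and any group element $x$ of finite order. Choose $\sigma_0\in\cG$ whose component at $2$ is $5$ and whose other components are topological generators. Let $w(k)$ be the largest integer modulo which $\sigma_0^k\equiv1$. Then $w(k)\le4k\prod_{d\mid k}(d+1)$, so
\begin{equation}\label{w}
\log w(k)=O(\sqrt k).
\end{equation}

Until the end of Section~5 we fix an even integer $e$. The word \emph{bounded} and all implied constants refer to $e$ alone, and $p$ is a prime which is sufficiently large in terms of $e$. Let $\sigma:=\sigma_0^e$, let $I:=\ZZ_p^\times\le\cG$ be the inertia group at $p$, and let $\tau\in I^2$ be the $p$-component of $\sigma$. Let $\mu$ be the group of all roots of unity of order prime to $p$. The fixed fields of $I$ and $I^2$ are
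\[F_0:=\QQ(\mu),\qquad F_1:=F_0(\sqrt p).\]
Both have $\mu$ as their group of roots of unity.

We need the following results. The third is the case $(\alpha,\beta)=(p,1)$ of Stewart's theorem, whose constant is then absolute.

\begin{Prop}\label{quoted}\hfill
\begin{enumerate}[(i)]
\item \textup{(Duyan--Halasi--Maróti \cite[Theorems~1.2 and 2.8]{DHM})} There is an absolute constant $c_0\ge10$ with the following property. If a finite permutation group has a transitive normal subgroup which is a direct product of isomorphic simple groups, then it contains the alternating group, or some coloring with $c_0$ colors has trivial stabilizer.
\item \textup{(Cameron \cite{Ca})} For primitive groups of degree $b$ not containing $A_b$, the proportion of subsets with trivial stabilizer tends to $1$ as $b\to\infty$.
\item \textup{(Stewart \cite[Theorem~1]{St})} If $\ell$ is the largest prime divisor of the cyclotomic value $\Phi_n(p)$, then $\ell/n\to\infty$ as $n\to\infty$, uniformly in the prime $p$.
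\item \textup{(Edmonds \cite{Ed})} A family of $t$ vectors of rank $\rho$ contains $k$ disjoint bases of its span, provided that $t-|Z|\ge k(\rho-\operatorname{rank}Z)$ for every subfamily $Z$.
\item \textup{(a case of Graham \cite{Gr})} Every large integer is a sum of distinct odd squares.
\end{enumerate}
\end{Prop}

The next notions are a concrete version of character triples with Galois action (compare \cite{NSV}). A \emph{$\mu$-group} is a group $\tX$ containing $\mu$ as a central subgroup of finite index. We put $X:=\tX/\mu$ and denote preimages in $\tX$ by a tilde. A function $f$ on $\tX$ is \emph{genuine} if $f(zx)=zf(x)$ for $z\in\mu$. Since $\tX$ is the product of $\mu$ and a finite subgroup, ordinary character theory applies. The set $\Irr(\tX)$ of genuine irreducible characters is a basis of the space $\CF(\tX)$ of genuine class functions.

Let $\cA(\tX)$ be the group of pairs $(\alpha,j)\in\Aut(\tX)\times\cG$ with $\alpha(z)=z^j$ for all $z\in\mu$. It acts linearly on $\CF(\tX)$ by
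\[((\alpha,j)f)(x):=f(\alpha^{-1}(x)^j).\]
A character $\chi$ is sent to $j\circ\chi\circ\alpha^{-1}$. We call $\tX$ \emph{tame} if $(1,\tau)$ and some pair $(\alpha,\sigma)$ act trivially. If $G$ is as in Theorem~A, then $\mu\times G$ is tame.

\begin{Lem}\label{basic}
Suppose that $(\alpha,j)$ acts trivially on $\CF(\tX)$.
\begin{enumerate}[(i)]
\item If $N\unlhd X$ is $\alpha$-invariant, then $(\alpha,j)$ fixes every $X$-orbit on $\Irr(\tN)$.
\item If $g\in\tX$ is not conjugate to $zg$ for any $1\ne z\in\mu$, then $g^j$ is conjugate to $\alpha(g)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) is Clifford's theorem. For (ii), use the genuine class function which is supported on $\mu g^{\tX}$ and has value $1$ at $g$.
\end{proof}

The following lemma adapts an idea of Feit--Seitz~\cite{FS}.

\begin{Lem}\label{components}
If $\tX$ is tame, then the simple quotient $S$ of any component of $X$ is alternating or has bounded order. If in addition $\OO_{p'}(X)=1$, then all components are alternating groups of degree at least $p$.
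\end{Lem}
\begin{proof}
The second claim follows from the first, since $p$ is large. We may assume that $S$ is of Lie type over $\FF_q$, where $q=s^f$ with $s$ prime, and that its Schur multiplier $M$ is not exceptional. Then the prime divisors of $|M|$ divide $q^2-1$.

Let $1\ne g\in S$ have order $o$ prime to $|M|$. Lift $g$ to an element of order $o$ in the corresponding component of $\tX$. The components with simple quotient isomorphic to $S$ generate a normal subgroup whose center has order prime to $o$. Hence Lemma~\ref{basic}(ii) applies to the lift, and $g^\sigma$ is $\Aut(S)$-conjugate to $g$. If $k$ is the order of $\sigma$ modulo $o$, then $o\mid w(ek)$ and $\log o=O(\sqrt k)$ by \eqref{w}.

Let $S$ be classical with natural module of dimension $m\ge9$, and put $d:=\lfloor m/2\rfloor-1\ge3$. Let $o$ be the largest divisor of $\Phi_d(q)$ prime to $d$. It is prime to $q^2-1$, and $o\ge q^{\phi(d)}/(4d)$. A subgroup $\SL_d(q)$ acting on a totally singular subspace contains an element $g$ of order $o$ with an eigenvalue of order $o$. Automorphisms change eigenvalues only by the exponents $\pm s^i$ with $0\le i<2f$. So $k\le4fm$ and $\phi(d)f\log s=O(\sqrt{fm})$. This bounds $|S|$.

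In the remaining cases the rank is bounded. There is a semisimple element $g$ of order $o\ge(q-1)/2$ prime to $|M|$. Indeed, if $|M|\le2$, take $o$ odd in a torus of order $q\pm1$ or $(q\pm1)/2$. Otherwise $S$ contains an image of $\SL_3(q)$ or $\SU_3(q)$, and we take $o=(q^2\pm q+1)/\gcd(3,q\mp1)$. Now $k$ is at most $\lvert\Out(S)\rvert$ times the order of the Weyl group. So $k=O(f)$, and $q$ is bounded.
\end{proof}

Let $F\in\{F_0,F_1\}$. A \emph{reduction of $\tX$ over $F$} is an isomorphism $\CF(\tX)\cong\bigoplus_i\CF(\tX_i)$, with $\mu$-groups $\tX_i$ and $|X_i|<|X|$, such that:
\begin{itemize}
\item $\cA(\tX)$ permutes the summands, and a pair $(\alpha,j)$ which stabilizes the $i$-th summand acts on it as some $(\alpha_i,j)\in\cA(\tX_i)$;
\item for $j\in\Gal(\QQ^{\mathrm{ab}}|F)$, the pair $(1,j)$ acts on every summand as $(1,j)$.
\end{itemize}
If $\tX$ is tame, then so is every $\tX_i$.

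\begin{Lem}\label{clifford}
Let $1\ne N$ be characteristic in $X$. Suppose that $N$ is a $p'$-group and $F=F_0$, or that $N$ is a direct product of alternating groups of degree at least $p$ and $F=F_1$. Then $\tX$ has a reduction over $F$ whose groups $X_i$ have the form $X_\theta/N$ with $\theta\in\Irr(\tN)$.
\end{Lem}
\begin{proof}
Fix $\theta\in\Irr(\tN)$ of degree $d$. We claim that $\theta$ is afforded by some $\rho:\tN\to\GL_d(F)$, and that for each $x\in\tX_\theta$ there is $g\in\GL_d(F)$ with
\begin{equation}\label{intertwine}
\det g\in\mu,\qquad\rho(xnx^{-1})=g\rho(n)g^{-1}\quad(n\in\tN).
\end{equation}
All Schur indices of finite groups over $F$ are $1$ by Fong's theorem \cite[Corollary~10.13]{Is}. So $\rho$ exists, and so does $g$ if we ignore the determinant.

Let $N$ be a $p'$-group. If $x$ is a $p'$-element, extend $\rho$ to $\tN\langle x\rangle$ over $F_0$. If $x$ is a $p$-element, then $g^d/\det g$ works for $x^d$, which generates $\langle x\rangle$.

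In the alternating case, $\rho$ is a tensor product over the components. Along a cycle of $x$ of length $l$ on the components, choose the tensor factors to be translates of the first one. We can then take for $g$ a product of cyclic shifts and of matrices which intertwine $x^l$ on the first factors. The latter come from representations of $A_m$, $S_m$ or their double covers. All these are realizable over $F_1$, as their character values lie in multiquadratic fields. This proves the claim.

Let $\tX_1$ be the group of pairs $(x,g)$ satisfying \eqref{intertwine}, modulo the pairs $(n,\rho(n))$. It is a $\mu$-group via $z\mapsto(z,1)$, and $X_1=X_\theta/N$. By Clifford theory, inducing the functions $x\mapsto\psi(x,g)\operatorname{tr}(g)$ to $\tX$ gives a bijection from the $\psi\in\Irr(\tX_1)$ to the characters over $\theta$.

If $(\alpha,j)$ fixes the orbit of $\theta$, we may change $\alpha$ by an inner automorphism so that it fixes $\theta$. Choose $t\in\GL_d(F)$ with $t\,j(\rho(n))\,t^{-1}=\rho(\alpha(n))$. Then $\alpha_1(x,g):=(\alpha(x),t\,j(g)\,t^{-1})$ has the required property. If $\alpha=1$ and $j$ fixes $F$, take $t=1$.
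\end{proof}

\section{Permutation groups}

Colorings with small stabilizer are well understood for solvable groups; see \cite{Babai,Sa} and the references there. For arbitrary groups, no bounded number of colors removes the large alternating sections. It is enough for us to control what remains.

\begin{Lem}\label{coloring}
There is an absolute constant $c_1$ such that every finite permutation group $G\le\Sym(\Omega)$ has a coloring of $\Omega$ with $c_1$ colors whose stabilizer $Z$ has these properties:
\begin{enumerate}[(i)]
\item every composition factor of $Z$ is $C_2$ or $A_n$ with $n\ge11$;
\item $Z/Z'$ is an elementary abelian $2$-group;
\item $|\C_Z(y)|$ is odd for some $y\in Z$;
\item $\FF_2\Omega$ is the direct sum of a trivial $Z$-module and one without trivial composition factors.
\end{enumerate}
\end{Lem}
\begin{proof}
We use colors in $\ZZ/c_1\ZZ$ with $c_1:=2c_0$, and argue by induction on $|\Omega|$. Suppose that $\kappa_0$ has values in $\{0,\ldots,c_0-1\}$ and takes the value $0$ on each part of a $G$-invariant partition. If $\kappa'$ is constant on the parts, then $\kappa_0+\kappa'$ determines both summands, by the set of values it takes on each part. So its stabilizer is $G_{\kappa_0}\cap G_{\kappa'}$.

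We may assume that $G\ne1$. Let $N$ be a minimal normal subgroup. Suppose first that $N$ has a non-trivial orbit $\Delta$ such that the group induced by $G_\Delta$ has a $c_0$-coloring with trivial stabilizer. Let $\kappa_0$ be such a coloring on each translate of $\Delta$, and zero elsewhere. Let $\Omega'$ arise from $\Omega$ by collapsing each translate to a point. Then $G_{\kappa_0}$ is faithful on $\Omega'$, and each of its orbits on $\Omega$ is isomorphic to an orbit on $\Omega'$. Induction gives a coloring $\kappa'$ of $\Omega'$ for $G_{\kappa_0}$, and $\kappa_0+\kappa'$ works.

Otherwise Proposition~\ref{quoted}(i) shows that $N\cong A_m^k$ with $m\ge11$, and that every non-trivial $N$-orbit is a natural set for exactly one factor. If $m$ is odd, put $\kappa_0:=0$. If $m$ is even, choose a point stabilizer in each factor, give color $1$ to its fixed point in each natural orbit of that factor, and give color $0$ to all other points. Then $N_0:=N_{\kappa_0}\cong A_n^k$ with $n\ge11$ odd.

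Let $\Omega'$ be the set of $N$-orbits, and let $K$ be the kernel of $G_{\kappa_0}$ on $\Omega'$. We have $N_0\le K\le S_n^k$. Choose $\kappa'$ for $G_{\kappa_0}/K$ by induction, with stabilizer $\bar Z$. The stabilizer $Z$ of $\kappa_0+\kappa'$ satisfies $Z/K=\bar Z$, and (i) follows.

Since $n$ is odd, $\FF_2\Omega$ is the direct sum of its $N_0$-fixed points and of non-trivial irreducible $N_0$-modules. The fixed points form a permutation module whose orbits occur in $\Omega'$. This gives (iv).

Let $\Sigma$ be the set of simple factors of $N_0$. Taking signs embeds $H:=Z/N_0$ in $\FF_2\Sigma\rtimes\bar Z$. As a quotient of $\FF_2\Omega'$, the module $\FF_2\Sigma$ splits as $M_0\oplus M_1$, where $M_0$ is trivial and $M_1$ has no trivial composition factor. Hence $H\cap M_1\le H'$. Also $H/(H\cap M_1)$ is a subgroup of $M_0\times\bar Z$ projecting onto $\bar Z$, so its abelianization embeds in $M_0\times\bar Z/\bar Z'$. This gives (ii).

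Finally, lift an element of $\bar Z$ as in (iii) to $y\in Z$ of odd order. Multiplying by an element of $N_0$, we can arrange that $y^l$ induces an $n$-cycle on every factor which lies in a cycle of length $l$ on $\Sigma$. Then $|\C_K(y)|$ is odd, and so is $|\C_Z(y)|$.
\end{proof}

\begin{Lem}\label{subset}
There is an absolute constant $c_2$ with the following property. For every linear character $\phi$ of a finite permutation group $G\le\Sym(\Omega)$, there is $S\subseteq\Omega$ such that $\phi^{c_2}$ is trivial on the setwise stabilizer $G_S$.
\end{Lem}
\begin{proof}
Let $L\ge c_1$ be a large absolute constant. In each orbit of length at least $L$, choose a system of blocks which are minimal subject to having size at least $L$. Divide the blocks, $G$-invariantly, into maximal proper subblocks, called cells. Cells have size less than $L$, and the stabilizer of a block is primitive on its cells. A block with at least $L$ cells is called \emph{giant} if this primitive group contains the alternating group, and \emph{rigid} otherwise.

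In each block $\Delta$ choose subsets $T_1(\Delta),\ldots,T_{c_1}(\Delta)$ of different sizes. Do so for one block of each system, and move the choice to each other block by a single element of $G$. In rigid blocks we take unions of cells with trivial stabilizer in the primitive group. This is possible by Proposition~\ref{quoted}(ii), because the subsets of any one size form a vanishing proportion of all subsets.

Let $G_0$ be the stabilizer of the union of the $T_1(\Delta)$ with $\Delta$ rigid. Apply Lemma~\ref{coloring} to the action of $G_0$ on all blocks. We get a coloring $\kappa$ with stabilizer $Z\le G_0$. Put $S:=\bigcup_\Delta T_{\kappa(\Delta)}(\Delta)$. Then $G_S\le Z$.

The kernel $J$ of $G_0$ on the blocks consists of the elements of $G$ which fix every block, and every cell of a rigid block. So $J\unlhd G$. On the cells of the giant blocks, $J$ therefore induces a subdirect product of large alternating and symmetric groups, whose abelianization has exponent at most $2$. The kernel of this action has orbits of length less than $L^2$. Hence $\phi^{2(L^2)!}$ is trivial on $J$. By Lemma~\ref{coloring}(ii) we may take $c_2:=4(L^2)!$.
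\end{proof}

\section{Linear groups}

In this section we show that tame groups have no non-trivial normal $p$-subgroups. We begin with a fixed point count of a familiar kind.

\begin{Lem}\label{factor}
Let $U$ be a vector space of dimension $d\ge2$ over a field $\FF$ of order $q=p^n$. Let $L\le\PGL(U)$ have absolutely irreducible preimage, and be elementary abelian, simple alternating, or simple of bounded order. Let $\cN$ be the normalizer of $L$ in the semilinear group $\Gamma\mathrm{L}(U)$. Then there are two non-zero vectors in different $\cN$-orbits with the same stabilizer $D$, such that one of the following holds:
\begin{enumerate}[(a)]
\item $D=1$;
\item $L\cong A_m$ with $m\ge15$, and $D$ acts faithfully on $L$ as a subgroup of $S_m$ containing $\Alt(R)$ for some set $R$ of $m-7$ points.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $\bar\cN:=\cN/\FF^\times$. The stabilizer of a non-zero vector maps isomorphically onto the stabilizer of its point in $\PP(U)$. A non-linear semilinear map with fixed field of order $q_0\le\sqrt q$ fixes at most $(q_0^d-1)/(q_0-1)$ points. This is a proportion of at most $2q^{-(d-1)/2}$.

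Let $1\ne g\in\N_{\PGL(U)}(L)$ have an eigenspace of codimension $k$. Since $\C_{\PGL(U)}(L)\le L$, either $g$ or a commutator of $g$ is an element $1\ne h\in L$ with an eigenspace of codimension at most $2k$. If $L$ is abelian, then $|L|=d^2$ and this codimension is at least $d/2$. If $L$ is simple, it is generated by at most $\log_2|L|$ conjugates of $h$, and these have no common eigenvector. In both cases
\[k\ge\delta:=\max\{1,\,d/(2\log_2|L|)\}.\]
With $\nu:=|\N_{\PGL(U)}(L)|\le|L|\lvert\Aut(L)\rvert$, the proportion of points with non-trivial stabilizer in $\bar\cN$ is at most
\[\nu dq^{-\delta}+2n\nu q^{-(d-1)/2}.\]
We have $\log(\nu d)=O(\delta)$ if $L$ is abelian, or bounded, or $A_m$ with $d\ge m^{5/2}$. In these cases the proportion is below $1/2$ and $q^{d-1}/2>n\nu$, because $p$ is large. So there are two regular orbits on points, and (a) holds.

It remains to treat $L=A_m$ with $m$ large and $d<m^{5/2}$. Lift the $3$-cycles to elements of order $3$ in the perfect preimage of $L$. The lifts of $\lfloor m/3\rfloor$ disjoint $3$-cycles commute. A common eigencharacter over $\overline\FF$ which is non-trivial on exactly $s$ of them has at least $\binom{\lfloor m/3\rfloor}{s}2^{s-1}$ conjugates. Therefore $s\le2$. Take a largest family of disjoint $3$-cycles with a common eigenvector on which all of them act non-trivially. Every $3$-cycle disjoint from the family fixes the corresponding eigenspace pointwise. Hence the perfect lift of $A_{m-6}$ has a non-zero fixed vector.

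Let $|R|=m-7$, and let $U_0\le U$ be the fixed space of the lift of $\Alt(R)$. If $U_0$ were a line, all the groups $\Alt(R\cup\{a\})$ would fix it, and these generate $L$. So $\dim U_0\ge2$. The group $\bar\cN$ embeds in $S_m\times\Gal(\FF|\FF_p)$. By the first paragraph, applied to $U_0$, at least $q/2$ points of $\PP(U_0)$ have a stabilizer $\bar D$ which acts faithfully on $L$.

Such a $\bar D$ has the normal subgroup $\Alt(R')$ of index at most $2\cdot7!$, where $R'$ is its orbit containing $R$. It follows that there are boundedly many possibilities for $\bar D$, that $|\N_{\bar\cN}(\bar D):\bar D|=O(n)$, and that $|H^1(\bar D,\FF^\times)|$ is bounded. Since $q/n$ is large, two of our points lie in different orbits, have the same stabilizer $\bar D$, and define the same class in $H^1(\bar D,\FF^\times)$. Suitable vectors on these points satisfy (b).
\end{proof}

\begin{Prop}\label{Op}
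If $\tX$ is tame, then $\OO_p(X)=1$.
\end{Prop}
\begin{proof}
Let $\tX$ be a counterexample with $|X|$ minimal, and let $(\alpha,\sigma)$ act trivially.

\textbf{Step 1:} Reduction to a linear group.

The group $\OO_p(X)$ lifts uniquely to a normal $p$-subgroup of $\tX$. For $N$ as in Lemma~\ref{clifford}, it centralizes $\tN$ and survives in each $X_\theta/N$. By minimality and Lemma~\ref{components}, we have $\OO_{p'}(X)=1$ and $X$ has no components. So $\OO_p(X)$ is the generalized Fitting subgroup.

Let $V\le\OO_p(X)$ be a minimal non-trivial $\alpha$-invariant normal subgroup. Since $\tX/V$ is tame, $V=\OO_p(X)=\C_X(V)$. By Lemma~\ref{basic}(ii), the elements $v$, $v^\tau$ and $\alpha(v)$ are conjugate for every $v\in V$.

We change notation and write $\tX$ for the tame group $\tX/V$. Thus $X\le\GL(V)$ over $\FF_p$. Let $y:=\alpha|_V$, regard $\tau$ as a scalar, and put $Y:=X\langle y,\tau\rangle$. Then $Y$ is irreducible, $Y/X$ is abelian with two generators, $\alpha$ induces conjugation by $y$ on $X$, and
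\begin{equation}\label{orbits}
X\text{ and }Y\text{ have the same orbits on }V.
\end{equation}
Equivalently, $Y=XY_v$ for all $v\in V$. Also, every $X$-invariant function on $V$ is $Y$-invariant.

Write $V=V_1\oplus\ldots\oplus V_t$, where $Y$ permutes the summands and $\N_Y(V_1)$ is primitive on $V_1$. Let $\FF_{(1)}$ be a maximal subfield of $\operatorname{End}(V_1)$ normalized by $\N_Y(V_1)$, say of order $p^n$. Let $\FF_{(i)}$ be its translate on $V_i$. Let $K$ be the kernel of $Y$ on $\{1,\ldots,t\}$, and put
\[\TT:=\prod_i\FF_{(i)}^\times,\qquad K_0:=\C_K(\TT),\qquad C:=Y\cap\TT,\qquad B:=X\cap\TT.\]
The exponent of $K/K_0$ divides $n$. Let $r^a$ be the largest prime power dividing $p-1$. It tends to infinity with $p$. The $r$-part $\tau_r$ of the scalar $\tau$ has order at least $r^a/e$. We will show that
\begin{equation}\label{goal}
y^k\in XC\quad\text{and}\quad\tau_r^k\in X\quad\text{for some bounded }k.
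\end{equation}

\textbf{Step 2:} Statement \eqref{goal} is contradictory.

Suppose that $(\alpha',\sigma^k)\in\cA(\tX)$ for some $k\ge1$, and that $\alpha'$ induces conjugation by an element of $C$ on $X$. Put $w:=w(ek)$ and $B^*:=\C_{\Z(\tB)}(\alpha')$. We claim that
\begin{equation}\label{lift}
B^*\unlhd\tX,\qquad|B^*\cap\mu|\text{ divides }w,\qquad B^w\le B^*\mu/\mu.
\end{equation}
Since $\alpha'$ is trivial on $X/B$, the first assertion holds. The second holds by the definition of $w$. Since $\alpha'$ is trivial on $B$, it fixes all commutators in $\tB$, so $w$-th powers are central in $\tB$. Finally, $z\mapsto z^{\sigma^k-1}$ maps $\mu$ onto itself. Hence every element of $B$ has a lift fixed by $\alpha'$, and the third assertion follows.

Assume \eqref{goal}. Changing $\alpha^k$ by an inner automorphism gives such an $\alpha'$ for which $(\alpha',\sigma^k)$ acts trivially. The central element $\tau_r^{kw}$ of $X$ has a lift $b\in B^*$. By \eqref{lift}, $b^w$ is central in $\tX$. Lemma~\ref{basic}(ii) shows that $b^w$ equals its $\sigma^k$-th power, so its order divides $w$. Thus $\tau_r$ has bounded order, which is false for large $p$.

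\textbf{Step 3:} If $K_0\ne C$, then \eqref{goal} holds.

Let $L$ be the socle of $K_0/C$. Its non-abelian simple factors come from components of $Y$, and these are components of $X$. So Lemma~\ref{components} applies to them. The image of $L$ in $\PGL_{\FF_{(i)}}(V_i)$ is non-trivial. Write it as $\prod_{\gamma\in\Gamma_i}L_\gamma$, where the $L_\gamma$ are its non-abelian simple factors and the non-trivial Sylow subgroups of its center. Let $\Gamma$ be the disjoint union of the $\Gamma_i$.

The preimage of this product spans a semisimple algebra, by Clifford's theorem. The center of the algebra is a field by primitivity, and equals $\FF_{(i)}$ by maximality. The preimages of the $L_\gamma$ commute with each other, so each spans a full matrix algebra over $\FF_{(i)}$. Therefore
\[V_i=\bigotimes_{\gamma\in\Gamma_i}U_\gamma\otimes M_i,\]
where $L_\gamma$ is absolutely irreducible on $U_\gamma$ and $M_i$ is a multiplicity space. The group $Y$ permutes $\Gamma$ and acts by tensor products of semilinear maps.

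Lemma~\ref{factor} gives disjoint sets $O_\gamma,O'_\gamma\subseteq U_\gamma$ and bijections $\pi_\gamma:O_\gamma\to O'_\gamma$ which commute with scalars. We choose them for one $\gamma$ in each $Y$-orbit and transport them. They are then compatible with all the semilinear maps just mentioned. Choose $u_\gamma\in O_\gamma$ and $0\ne m_i\in M_i$, and put
\[v:=\sum_i\bigotimes_{\gamma\in\Gamma_i}u_\gamma\otimes m_i.\]
For each alternating factor of $L$, we arrange that the set $R$ in Lemma~\ref{factor}(b) is the same for all its images $L_\gamma$ of kind (b).

Let $g\in Y_v$ fix every $\gamma$. Then $g$ centralizes each simple factor of $L$ that has an image of kind (a). Consider a simple factor all of whose images have kind (b). The stabilizer of each corresponding $u_\gamma$ has an orbit $R_\gamma\supseteq R$ and contains $\Alt(R_\gamma)$. So $g^{2\cdot7!}$ acts on this factor as an element of $\Alt(\bigcap R_\gamma)$. The perfect lifts of these alternating groups generate a perfect subgroup $P\le Y_v$.

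By the faithfulness in (b), $g^{2\cdot7!}$ is the product of an element of $P$ and an element which is trivial on every $\PP(U_\gamma)$. The elements of $Y$ with the latter property form a normal subgroup of $K_0$ whose image in $K_0/C$ meets $L$ trivially. This subgroup is therefore $C$. Since $C_v=1$, we get $g^{2\cdot7!}\in P$.

Now let $\phi\in\Irr(Y/X)$. We have shown that $\phi^{2\cdot7!}$ is trivial on the kernel of $Y_v$ on $\Gamma$. By Lemma~\ref{subset}, a bounded power of $\phi$ is trivial on $(Y_v)_S$ for some $S\subseteq\Gamma$. Replacing $u_\gamma$ by $\pi_\gamma(u_\gamma)$ for $\gamma\in S$ turns $v$ into a vector with stabilizer $(Y_v)_S$. By \eqref{orbits}, $Y/X$ has bounded exponent, and \eqref{goal} follows.

From now on let $K_0=C$. The stabilizer of a vector preserves its support in $\{1,\ldots,t\}$. So Lemma~\ref{subset} and \eqref{orbits} give $y^{c_2}\in XK$. Put $j_1:=\sigma^{c_2}$. There is a pair $(\alpha_1,j_1)$ acting trivially such that $\alpha_1$ induces conjugation by an element of $K$. We can apply \eqref{lift} with
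\[\alpha':=\alpha_1^n,\qquad w:=w(ec_2n).\]

\textbf{Step 4:} If $n$ exceeds a suitable bounded number $n_0$, then \eqref{goal} holds.

By Proposition~\ref{quoted}(iii), there is a prime $\ell$ such that $p$ has order $n$ modulo $\ell$ and $D:=(\ell-1)/n$ is as large as we wish. We may assume that $j_1$ has order at least $5n$ modulo $\ell$. Then $\ell\nmid w$. So the Sylow $\ell$-subgroup of $B^*$ is an $\alpha_1$-invariant normal subgroup of $\tX$ which maps isomorphically onto the Sylow subgroup $B_\ell$. By Lemma~\ref{basic}(i),
\begin{equation}\label{ell}
\text{every }\beta\in\Irr(B_\ell)\text{ is }Y\text{-conjugate to }\beta^{j_1}.
\end{equation}

Fix $b_*,b_1,\ldots,b_{c_1}\in\FF_\ell^\times$ in different cosets of $\langle p\rangle$. We claim that the other cosets can be distributed among three sets $R_1,R_2,R_3$ so that every equation
\begin{equation}\label{linear}
u_1x_1+u_2x_2+u_3x_3=z\qquad(u_s\in\FF_\ell^\times,\ z\in\FF_\ell)
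\end{equation}
has a solution with $x_s\in R_s$. Any two coordinates of a random solution are independent and uniform. So we can greedily find $\lfloor D/20\rfloor$ solutions whose coordinates all lie in different cosets, none containing $b_*$ or a $b_i$. A random distribution therefore fails for a given equation with probability at most $(26/27)^{\lfloor D/20\rfloor}$. Solvability depends only on the $\langle p\rangle$-orbits of $u_1,u_2,u_3,z$, which leaves at most $(D+1)^4$ cases. The claim follows for large $D$.

Let $T_i$ be the Sylow $\ell$-subgroup of $\FF_{(i)}^\times$. Fix a character of order $\ell$ of $T_1$. The field isomorphisms $\FF_{(i)}\to\FF_{(1)}$ turn it into a set $\Xi_i$ of $n$ characters of $T_i$, and $Y$ permutes these sets. Choose $\xi_i\in\Xi_i$ and $0\ne v_i\in V_i$.

Suppose that the $\xi_i$ are non-trivial on $B_\ell$. Call $i$ and $i'$ equivalent if $\xi_i$ and $\xi_{i'}$ generate the same subgroup of $\Irr(B_\ell)$. By \eqref{ell}, each class has at least five elements. In each class mark four indices $i_0,i_1,i_2,i_3$. For $s=1,2,3$ replace $\xi_{i_s}$ by the unique element of $\Xi_{i_s}$ which agrees on $B_\ell$ with $\xi_{i_0}^{u_s}$ for some $u_s$ in a fixed transversal of $\langle p\rangle$. If instead the $\xi_i$ are trivial on $B_\ell$, mark nothing.

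Let $Y_0$ be the subgroup of $Y$ which preserves the four kinds of marks, permutes the sets $T_iv_i$ and permutes the $\xi_i$. Its kernel on the unmarked indices is the Sylow subgroup $C_\ell$ of $C$. Let $\kappa$ be a coloring of these indices from Lemma~\ref{coloring}, with stabilizer $Z\le Y_0$. Put $m_i:=b_{\kappa(i)}$ for unmarked $i$, and $m_{i_0}:=b_*$. In each class, the condition that $\prod\xi_i^{m_i}$ be trivial on $B_\ell$ is an equation \eqref{linear} for the other three exponents. Choose $m_{i_s}\in R_s$ by a rule which depends only on $(u_1,u_2,u_3,z)$.

Define $f:V\to\CC$ by
\[f\Bigl(\sum_it_iv_i\Bigr):=\prod_i\xi_i(t_i)^{m_i}\qquad(t_i\in T_i),\]
and by zero elsewhere. The distinct $Y$-translates of the line $\CC f$ are linearly independent. An element stabilizing $\CC f$ preserves the cosets $m_i\langle p\rangle$, hence the marks and the colors. It then permutes the $\xi_i$ with $i$ unmarked or of the form $i_0$, and by our normalization all the $\xi_i$. So the stabilizer of $\CC f$ is exactly $Z$.

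The group $Z$ acts on $\CC f$ by a character of order dividing $\ell$ which is trivial on $B_\ell$. Since $(Z\cap X)/B_\ell$ is isomorphic to a normal subgroup of $Z/C_\ell$, Lemma~\ref{coloring}(i) shows that $Z\cap X$ fixes $f$. So the sum of the $X$-orbit of $f$ is non-zero. It is $Y$-invariant by \eqref{orbits}, whence $Y=XZ$. By Lemma~\ref{coloring}(ii), $Y/XC_\ell$ has exponent at most $2$. As $\ell\ne r$, this gives \eqref{goal}.

It remains to treat $n\le n_0$. The first half of \eqref{goal} now holds with $k=c_2n$, and $w$ is bounded. If $t<16$, a vector with full support has a stabilizer of bounded order, and we are done by \eqref{orbits}. So let $t\ge16$.

Compose the norm of $\FF_{(i)}$ with a fixed character of $\FF_p^\times$ of order $r^a$. This gives characters $\beta_1,\ldots,\beta_t$ of $\TT$, which are permuted by $Y$. We write them additively and put $\beta(m):=\sum m_i\beta_i$ for $m\in\ZZ^t$. Let $A\le\Irr(C)$ consist of the restrictions of the $\beta(m)$. The $r$-part of $p^n-1$ is $r^an_r$. Hence, if $\psi$ is a character of $r$-power order of a subgroup of $\TT$, then $n\psi$ is the restriction of some $\beta(m)$.

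\textbf{Step 5:} There is $h_0$, with $r^{h_0}$ bounded, such that $r^{h_0}A$ is generated by at most $t/4$ elements.

Put $j:=j_1^n$, $u:=wn$ and $\bar B:=B^*\mu/\mu$. Let $\bar A$ be the restriction of $A$ to $\bar B$. Let $\psi$ be the $r$-part of a character of $B^*$ which is the identity map on $B^*\cap\mu$. Then $u\psi=\beta(m_0)$ in $\bar A$ for some $m_0$. After changing $\psi$ by an element of $\bar A$, the entries of $m_0$ lie in $[0,u)$. By Lemma~\ref{basic}(i), every $\psi+\beta(m)$ is $X$-conjugate to its multiple by $j$. Consequently,
\begin{equation}\label{coset}
j^i\beta(m_0+um)\text{ is }X\text{-conjugate to }\beta(m_0+um)\text{ in }\bar A,\text{ for all }i\text{ and }m.
\end{equation}

Choose a bounded $s$ with $2^{s/8}\ge2us$. Let $h\ge0$ be minimal such that the numbers $uj^i$ take at least $3^s$ values modulo $r^{h+1}$. Then $r^h$ is bounded. We can greedily select powers $g_1,\ldots,g_s$ of $j$ such that the $2^s$ subset sums of $ug_1,\ldots,ug_s$ are distinct modulo $r^{h+1}$.

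Let $J$ be a set of indices such that the $r^h\beta_i$ with $i\in J$ form a basis of $r^h\bar A/r^{h+1}\bar A$. In any relation among these $\beta_i$ in $\bar A$, all coefficients are divisible by $r^{h+1}$. So the $2^{s|J|}$ elements
\[\sum_{k=1}^sg_k\beta(m_0+um^{(k)})\qquad(m^{(1)},\ldots,m^{(s)}\in\{0,1\}^J)\]
of $\bar A$ are distinct. By \eqref{coset}, each equals some $\beta(m)$ with entries in $[0,2us)$. Therefore $2^{s|J|}\le(2us)^t$ and $|J|\le t/8$.

By \eqref{lift}, $w$ times the kernel of $A\to\bar A$ lies in $\Irr(C/B)$, which has two generators. So $r^hwA$ is generated by at most $t/8+2\le t/4$ elements. Take $r^{h_0}:=r^hw_r$.

\textbf{Step 6:} The Sylow $r$-subgroup of $Y/X$ has bounded exponent.

Consider the $t$ vectors $r^{h_0}\beta_i$ in $r^{h_0}A/r^{h_0+1}A$. They have rank $\rho\le t/4$ and are permuted transitively by $Y$. Averaging over the translates of a basis shows that each subfamily $Z$ has rank at least $\rho|Z|/t$. By Proposition~\ref{quoted}(iv) there are four disjoint bases, indexed by $J_1,\ldots,J_4$.

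Put $c:=6nc_2$ and let $r^g$ be its $r$-part. Since $r^a$ is large, $a\ge h_0+3g$. For $h_0\le h<a$ choose a set $I_h$ such that the $r^h\beta_i$ with $i\in I_h$ form a basis of $r^hA/r^{h+1}A$. We take $I_{h_0+2k}\subseteq J_1$ and $I_{h_0+2k+1}\subseteq J_2$ for $0\le k<g$, and all other $I_h$ inside $J_3$.

Let $\phi\in\Irr(Y/X)$ have $r$-power order. After passing to a bounded power, $\phi|_C\in r^{h_0}A$. We look for $m\in(\ZZ/r^a\ZZ)^t$ with $\beta(m)=\phi$ on $C$, and write
\[m_i=\sum_{h=h_0}^{a-1}d_{h,i}r^h\qquad(0\le d_{h,i}<r).\]
The digits $d_{h,i}$ with $i\notin I_h$ can be prescribed freely. The others are then uniquely determined, by induction on $h$. For $0\le k<g$ and $i\in I_{a-1-k}$ we prescribe $d_{h_0+2k,i}=d_{h_0+2k+1,i}=1$. All other free digits are set to zero.

Then $m$ and $cm$ have the same support $M\subseteq J_1\cup J_2\cup J_3$. They also have the same stabilizer in $Y$. Indeed, $cm$ determines the digits with $h<a-g$. These determine $I_{a-1-k}$, as the set where the digits in positions $h_0+2k$ and $h_0+2k+1$ both equal $1$. So an element fixing $cm$ maps $m$ to a solution with the same free digits, which must be $m$.

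For $i\in M$ choose $0\ne v_i\in V_i$. Define a function $f$ on $\bigoplus_{i\in M}V_i$ by $f(\sum t_iv_i):=\prod\beta_i(t_i)^{m_i}$ for $t_i\in\FF_{(i)}^\times$, and by zero elsewhere. Let $H\le Y$ be the stabilizer of $m$ and of the set of lines $\FF_{(i)}v_i$. Then $f(xv)=\chi(x)f(v)$ for $x\in H$, where $\chi$ is a linear character which agrees with $\phi$ on $C$.

An element of $H$ fixing all indices outside $M$ fixes $J_4$ pointwise. So it is trivial on $r^{h_0}A/r^{h_0+1}A$, and its cycles on $M$ have length at most $3$. Its $6n$-th power therefore lies in $C$. By Lemma~\ref{subset}, there is a set $S$ of indices outside $M$ such that $\chi^c=\phi^c$ on $H_S$.

Let $f^*:V\to\CC$ be the product of $f^c$ with the indicator function of the condition that the non-zero coordinates outside $M$ are exactly those in $S$. On each $V_i$, the indicator functions of $0$ and of $V_i\setminus0$, together with the non-trivial multiplicative characters on the punctured lines, are linearly independent. Hence the distinct $Y$-translates of $\CC f^*$ are linearly independent. By what we proved about $cm$, the stabilizer of $\CC f^*$ is $H_S$. It follows that
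\[v\longmapsto\sum_{x\in Y}\phi(x)^{-c}f^*(xv)\]
is a non-zero function which transforms under $Y$ by $\phi^c$. It is $X$-invariant, so $\phi^c=1$ by \eqref{orbits}.

This proves \eqref{goal} in the last case, and Step~2 completes the proof.
\end{proof}

\section{Alternating components}

Let $m\ge p$. Let $\hat S$ be either $S_m\times\{\pm1\}$ or a fixed double cover of $S_m$ which is non-split over $A_m$ (the \emph{spin} case). Let $\hat A$ be the preimage of $A_m$. A \emph{letter} is an irreducible character of $\hat A$ which is non-trivial on $-1$. The group $\hat S/\hat A$ permutes the letters. We attach to its orbits the following functions on $\hat S$, called \emph{labels}:
\begin{itemize}
\item to every orbit, its sum, supported on $\hat A$ (\emph{even positive});
\item to an orbit $\{\theta,\theta'\}$ of length $2$, the difference $\theta-\theta'$ in a fixed order, supported on $\hat A$ (\emph{even negative});
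\item to a fixed letter, the restriction of a chosen extension to $\hat S\setminus\hat A$ (\emph{odd}).
\end{itemize}
The labels form a basis of the $\hat A$-invariant functions $f$ on $\hat S$ with $f(-g)=-f(g)$. Conjugation by an odd permutation changes the sign of the negative labels and fixes the others. The \emph{type} of a label records $m$, whether we are in the spin case, and which of the three constructions was used. Since $p$ is large, each type has more than $m+c_1$ labels.

By the formulas of Frobenius and Schur (\cite[Theorem~2.5.13]{JK} and \cite[Theorem~8.7]{HH}), each label $\lambda$ satisfies
\[\lambda(g^j)=\epsilon_\lambda(j)\lambda(g)\qquad(j\in\cG)\]
for a character $\epsilon_\lambda:\cG\to\{\pm1\}$. It is trivial for the even positive labels and for the odd non-spin labels. We call the other three types \emph{irrational}. Their labels are indexed by partitions $(\nu_1,\ldots,\nu_k)$ of $m$ into distinct parts, and $\epsilon_\lambda$ belongs to $\QQ(\sqrt{d})$ with $d$ as follows.
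\begin{equation}\label{table}
\begin{array}{lll}
\text{type}&\text{condition}&d\\\hline
\text{even negative, non-spin}&\text{all }\nu_i\text{ odd}&(-1)^{(m-k)/2}\,\nu_1\cdots\nu_k\\
\text{even negative, spin}&m-k\text{ even}&(-1)^{(m-k)/2}\,\nu_1\cdots\nu_k\\
\text{odd, spin}&m-k\text{ odd}&\pm(-1)^{(m-k+1)/2}\,\nu_1\cdots\nu_k/2
\end{array}
\end{equation}
The sign in the last row depends only on the double cover. We regard $\epsilon_\lambda$ also as a character of $\cA(\tX)$, and consider the following property of $\tX$.
\begin{itemize}
\item[$(*)$] There is an irrational type of some degree $m\ge p$ such that, for every non-empty set $\cL$ of at most $m$ labels of this type, some non-zero $\cA(\tX)$-module embeds in $\CF(\tX)\otimes\epsilon_\lambda$ for all $\lambda\in\cL$.
\end{itemize}

\begin{Prop}\label{labels}
Suppose that the generalized Fitting subgroup $E\ne1$ of $X$ is a direct product of alternating groups of degree at least $p$. Then $\tX$ satisfies $(*)$ or has a reduction over $F_0$.
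\end{Prop}
\begin{proof}
\textbf{Step 1:} A basis of $\CF(\tX)$.

Write $E=\prod_{\omega\in\Omega}E_\omega$ and $Q:=X/E$. Call $\omega$ spin if $\tX$ does not split over $E_\omega$, and choose $\hat S_\omega$ accordingly. Form the product of the groups $\hat S\wr\Sym(\Omega')$, where $\Omega'$ runs over the classes of indices with the same $\hat S_\omega$. Let $\hat W$ be its quotient in which all the central elements $-1\in\hat S_\omega$ are identified. Then $X\le W:=\hat W/\{\pm1\}\le\Aut(E)$. For $(\alpha,j)\in\cA(\tX)$, the map $\alpha$ induces conjugation by a unique $w_\alpha\in W$ on $X$.

Consider the group of pairs $(x,g)\in\tX\times\hat W$ with the same image in $W$. Factor out $(-1,-1)$ and the derived subgroup of the preimage of $E$. By the choice of the $\hat S_\omega$, the result is a $\mu$-group $\tQ$ with quotient $Q$. The pair $(\alpha,w_\alpha)$ induces an automorphism $\bar\alpha$ of $\tQ$.

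The group $W/E\le C_2\wr\Sym(\Omega)$ acts faithfully on $\Omega\times\{\pm1\}$. A cycle of $x\in Q$ on $\Omega$ is \emph{even} if its preimage consists of two $\langle x\rangle$-orbits, which we call its \emph{orientations}. Otherwise it is \emph{odd}. A \emph{labelling} $\Lambda$ of $x$ assigns to each cycle $c$ a label $\Lambda(c)$ of the same parity for the relevant group $\hat S_\omega$. We also view $\Lambda$ as a function on $\Omega$.

Choose a base point $\omega$ in each cycle $c$. For even $c$ this selects the orientation containing $(\omega,1)$. If $g\in\hat W$ lies over $x$, lift it to the wreath product, and let the cycle product $g_c$ be the $\omega$-coordinate of $g^{|c|}$. Let $l\ne0$ be a genuine function on the fiber of $\tQ$ over $x$. Then
\[\tilde x\longmapsto l(\tilde x,g)\prod_c\Lambda(c)(g_c)\]
is a well-defined genuine function on the fiber of $\tX$ over $x$. Call its span $\ell(x,\Lambda)$. Conjugacy under $E$ in the wreath product is decided by the $\hat A$-classes of the cycle products. So the space $\mathcal F$ of $E$-invariant genuine functions on $\tX$ is the direct sum of the lines $\ell(x,\Lambda)$.

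The group $\cA(\tX)$ permutes these lines. It acts on the factor $l$ through $(\bar\alpha,j)$. On the other factor, conjugation by $w_\alpha$ moves the labels. It contributes $-1$ for each negative cycle whose chosen orientation is not mapped to a chosen orientation. Since $(g^j)_c=g_c^j$, the power map contributes
\begin{equation}\label{eps}
\prod_c\epsilon_{\Lambda(c)}(j).
\end{equation}
Apart from \eqref{eps}, all these scalars depend only on the types of the labels.

Call $(x,\Lambda)$ \emph{good} if its stabilizer in $Q$ acts trivially on $\ell(x,\Lambda)$. The $Q$-orbit sums belonging to good pairs form a basis of $\CF(\tX)=\mathcal F^Q$. Let $T$ be the function on $\Omega$ recording the types of $\Lambda$. The stabilizer acts on $\ell(x,\Lambda)$ by the restriction of the linear character
\[\vartheta_x(h):=\eta_x(h)\langle h,x\rangle\qquad(h\in\C_Q(x)_T).\]
Here $\eta_x(h)$ is the sign of $h$ on the set of orientations of the negative cycles, and $\langle h,x\rangle\in\mu$ is the commutator of lifts in $\tQ$.

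\textbf{Step 2:} If no good pair has a label of irrational type, then there is a reduction over $F_0$.

Let $\Theta$ be the product over $\omega\in\Omega$ of the sets of letters. The group $W/E$ acts on $\Theta$. Let $\mathcal F'$ be the space of functions on $\{(x,\theta)\in\tQ\times\Theta:x\theta=\theta\}$ which are genuine in $x$. We let $(\alpha,j)$ send $f$ to
\[(x,\theta)\longmapsto f(\bar\alpha^{-1}(x)^j,w_\alpha^{-1}\theta).\]
A point of $\Theta$ fixed by $x$ is determined by its letters at the base points. These are arbitrary on even cycles and must be fixed letters on odd cycles.

Replace each negative label by the difference of the indicator functions of its two letters, and each other label by the indicator function of its orbit. This defines an isomorphism $\mathcal F\to\mathcal F'$. The new basis obeys the same transformation rules, except that the factor \eqref{eps} is absent. That factor is $1$ for $j=1$, and by assumption also for all good pairs. So we obtain an isomorphism of $\cA(\tX)$-modules
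\[\CF(\tX)\cong(\mathcal F')^Q=\bigoplus_{\theta\in\Theta/Q}\CF(\tQ_\theta).\]
This is a reduction over $F_0$.

\textbf{Step 3:} If a good pair $(x_0,\Lambda_0)$ has a label of irrational type, then $(*)$ holds for this type.

We want to vary that label. As $\Lambda_0$ might already use all labels of the type, we first construct a good pair which uses few.

Let $T$ record the types of $\Lambda_0$. Suppose that $x\in Q$ is a $2$-element and that $y$ is an element of odd order commuting with $x$, both preserving $T$. Each cycle of $xy$ is a union of an odd number of cycles of $x$. These have the same parity as the large cycle, and an orientation of the large cycle orients them all. Hence
\begin{equation}\label{coprime}
\vartheta_{xy}(h)=\vartheta_x(h)\langle h,y\rangle\qquad(h\in\C_Q(xy)_T).
\end{equation}
Note also that $\vartheta_x$ has $2$-power order.

Write $x_0=xy_0$ in this way. Let $K$ be the kernel of $\C_Q(x)$ on the set of cycles of $x$. It is a $2$-group, since it acts on each cycle through powers of $x$. The group $\C_K(y_0)$ stabilizes $(x_0,\Lambda_0)$, and $\langle h,y_0\rangle=1$ for its elements $h$ by coprimality. So $\vartheta_x$ is trivial on $\C_K(y_0)$, by \eqref{coprime}. It is also trivial on $[K,y_0]$, and therefore on $K=\C_K(y_0)[K,y_0]$.

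Fix a cycle $c_*$ of $x$ of our irrational type, of degree $m$ say. Apply Lemma~\ref{coloring} to the stabilizer of $c_*$ in $\C_Q(x)_T$, acting on the cycles of $x$. We get a coloring with stabilizer $Z\ge K$, and an element $y\in Z$ of odd order such that $|\C_Z(y):\C_K(y)|$ is odd. Then $\vartheta_x$ is trivial on $\C_Z(y)$.

The composition factors of $Z$ are $C_2$ or $A_n$ with $n\ge11$. Their first and second homology groups are $2$-groups. By the Lyndon--Hochschild--Serre spectral sequence, so is the Schur multiplier of $Z$. For $h\in\C_Z(y)$, the order of $\langle h,y\rangle$ is thus both odd and a power of $2$. By \eqref{coprime}, $\vartheta_{xy}$ is trivial on $\C_Z(y)$.

Now let $\cL$ be as in $(*)$. For each type pick $c_1$ labels outside $\cL$, one for each color. Label the cycles of $xy$ according to type and color, except that $c_*$ receives a label $\lambda\in\cL$. This makes sense because $c_*$ is also a cycle of $xy$. Call the labelling $\Lambda_\lambda$. The stabilizer of $(xy,\Lambda_\lambda)$ in $Q$ is $\C_Z(y)$, so the pair is good.

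Let $f_\lambda\in\CF(\tX)$ be its orbit sum. Since $\lambda$ occurs on $c_*$ only, the stabilizer $\mathcal B\le\cA(\tX)$ of $\CC f_\lambda$ does not depend on $\lambda$. By \eqref{eps}, it acts on this line by $\xi\epsilon_\lambda$, where $\xi$ does not depend on $\lambda$ either. So the module induced from the character $\xi$ of $\mathcal B$ embeds in $\CF(\tX)\otimes\epsilon_\lambda$ for all $\lambda\in\cL$.
\end{proof}

\begin{Thm}\label{main}
Let $\tX$ be tame. Then $I^2$ acts trivially on $\CF(\tX)$. If $I$ acts non-trivially, then $\tX$ satisfies $(*)$.
\end{Thm}
\begin{proof}
Here $j\in I$ acts as $(1,j)$. We use induction on $|X|$. For $X=1$ the action of $I$ is trivial. Let $X\ne1$. By Proposition~\ref{Op} and Lemma~\ref{components}, either $\OO_{p'}(X)\ne1$ or the hypothesis of Proposition~\ref{labels} holds. In both cases Lemma~\ref{clifford} gives a reduction over $F_1$, and the first claim follows.

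For the second claim we may assume, by Lemma~\ref{clifford} and Proposition~\ref{labels}, that there is a reduction over $F_0$. Then $I$ acts non-trivially on some summand $\CF(\tX_i)$, so $\tX_i$ satisfies $(*)$. The isomorphisms between submodules asserted by $(*)$ commute with the stabilizer of this summand in $\cA(\tX)$. Inducing them to $\cA(\tX)$ gives $(*)$ for $\tX$.
\end{proof}

\section{Proofs of the main theorems}

Let $G$ be as in Theorem~A, where we may assume that $e$ is even. Choose $b\ge e$ so large that Theorem~\ref{main} holds for all primes $p>b$, and that \eqref{RT} and Proposition~\ref{quoted}(v) apply to all integers from $b-2$ on. Put
\[N:=4e\prod_{\ell\le b}\ell,\]
where $\ell$ runs over primes.

For $p>b$ the $\mu$-group $\mu\times G$ is tame. Letting $\cG$ act on the factor $\mu$ embeds $\cG$ in $\cA(\mu\times G)$. This identifies $\CF(\mu\times G)$ with the permutation module $\CC\Irr(G)$ of $\cG$. By Theorem~\ref{main}, the squares of $\ZZ_p^\times$ fix $\QQ(G)$. For $\ell\le b$, the $e$-th powers of $\ZZ_\ell^\times$ fix $\QQ(G)$.

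Hence $\QQ(G)\subseteq\QQ_N$ if no prime greater than $b$ ramifies. If such a prime $p$ does ramify, then $(*)$ gives an irrational type of degree $m\ge p$ with the following property:
\begin{equation}\label{constituents}
\parbox{0.85\textwidth}{for every set $\cL$ of at most $m$ labels of this type there is a character $\xi$ of $\cG$ such that all $\xi\epsilon_\lambda$ with $\lambda\in\cL$ occur in $\CC\Irr(G)$.}
\end{equation}
In particular, the field belonging to $\epsilon_\lambda\epsilon_{\lambda'}$ lies in $\QQ(G)$ for any two labels of the type.

Put $m':=m$ for the first two types in \eqref{table}, and $m':=m-2$ for the third. Every partition $\nu$ of $m'$ into distinct odd parts gives a label $\lambda(\nu)$; for the third type we add a part $2$. Following Robinson and Thompson, we compare it with a partition $\nu_0$ into distinct odd squares. By \eqref{table}, the character $\epsilon_{\lambda(\nu)}\epsilon_{\lambda(\nu_0)}$ belongs to the field generated by the column of $A_{m'}$ with cycle type $\nu$. Therefore
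\begin{equation}\label{contains}
\QQ(A_{m'})\subseteq\QQ(G).
\end{equation}

\begin{proof}[Proof of Theorem~A]
The last assertion is \eqref{contains}. If $\QQ(G)\subseteq\QQ_N$, take $n=1$. Otherwise let $p>b$ be the largest ramified prime, and put $L:=\QQ_N\QQ(G)$. Then
\[L\subseteq\QQ_N(\sqrt\ell:\ell\le p)=\QQ_N\QQ(A_{p+1}).\]
If $m'=m$, then \eqref{contains} and \eqref{RT} give $\sqrt\ell\in L$ for all primes $\ell\le p$ other than $m-2$. If $m'=m-2$, they give $\sqrt\ell\in L$ for all primes $\ell\le m-2$ other than $m-4$. In that case the label $(m-4,4)$ supplies $\sqrt{m-4}$ when $m$ is odd.

So at most one prime $\ell\le p$ has $\sqrt\ell\notin L$, and it can only be $p-2$ or $p$. It is not $p$, because $p$ ramifies in $L$. By \eqref{RT}, $L$ equals $\QQ_N\QQ(A_p)$ or $\QQ_N\QQ(A_{p+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Apply Theorem~A with $e=d$. Then $|\QQ_N\QQ(A_n):\QQ_N|\le d$, so $n$ is bounded in terms of $d$ by \eqref{RT}. Hence $\QQ(G)$ lies in a number field which depends only on $d$.
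\end{proof}

\begin{proof}[Proof of Theorem~C]
The center of $\ZZ G$ is an order in the product of the fields $\QQ(\chi)$, one for each Galois orbit on $\Irr(G)$. By Dirichlet's unit theorem, its unit rank is the number of non-trivial even characters of $\cG$ in $\CC\Irr(G)$, counted with multiplicity. In particular $|\QQ(\chi):\QQ|\le2\rho+2$ for all $\chi$, and we can take $e=(2\rho+2)!$.

Fix $\rho+2$ primes $\ell\equiv1\pmod4$ and $\rho+2$ primes $\ell\equiv3\pmod4$. Enlarge $b$ so that $m'-\ell$ is a sum of distinct odd squares for each of them whenever $m'\ge b-2$. Suppose that a prime $p>b$ ramifies. The partitions of $m'$ consisting of $\ell$ and distinct odd squares give labels $\lambda$ for which $\epsilon_\lambda\epsilon_{\lambda(\nu_0)}$ is the Legendre symbol modulo $\ell$.

Apply \eqref{constituents} to these $2\rho+4$ labels. The characters $\xi\epsilon_\lambda$ are distinct, and $\rho+2$ of them are even. So the unit rank is at least $\rho+1$, a contradiction. Hence $\QQ(G)\subseteq\QQ_N$.
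\end{proof}

\section{Examples}

Both fields on the right hand side of Theorem~A are needed. For $\QQ(A_n)$ this is clear from \eqref{RT}. The cyclic group of prime order $\ell\ge5$ shows that $\ell$ must divide $N$ whenever $\ell-1$ divides $e$. In Theorem~C, the number $N$ is divisible by $47\cdot59\cdot71$ already for $\rho=0$, since the Monster is a cut group \cite[Theorem~5.1]{BCJM}.

By Theorem~B, only finitely many maximal orders of a given rank occur in the setting of \cite{BS}. This fails for the orders $\ZZ[G]$ themselves. As computed in \cite{BS}, the central product of $C_4$ and an extraspecial group of order $2^{2n+1}$ has $\ZZ[G]=\ZZ[2^n\sqrt{-1}]$.

Finally, complex conjugation cannot be replaced by an arbitrary Galois automorphism in the result on cut groups. A group is \emph{uniformly semi-rational} if there is an integer $k$ such that every generator of every cyclic subgroup $\langle x\rangle$ is conjugate to $x$ or to $x^k$. Cut groups are the case $k=-1$. The next example gives a negative answer to \cite[Question~11]{CM}.

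\begin{Prop}
The degree $|\QQ(G):\QQ|$ is unbounded on the class of uniformly semi-rational groups.
\end{Prop}
\begin{proof}
Let $G:=\{(g,h)\in S_n\times D_8:g\in A_n\Leftrightarrow h\in C_4\}$. It has index $2$ in the rational group $S_n\times D_8$. The class of $(g,h)$ splits in $G$ exactly when $g$ has distinct odd cycle lengths and $h$ has order $4$. The two halves are then represented by $(g,h)$ and $(g,h^{-1})$. So any $k$ with $k\equiv-1\pmod4$ and $k\equiv1$ modulo the odd part of $|G|$ works.

If the column of $g$ in $A_n$ generates $\QQ(\sqrt d)$, then the column of $(g,h)$ in $G$ generates $\QQ(\sqrt{-d})$. Hence $\QQ(A_n)\subseteq\QQ_4\QQ(G)$, and the claim follows from \eqref{RT}.
\end{proof}

\end{document}
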